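\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mbt}{\boldsymbol{t}}
\newcommand{\mbs}{\boldsymbol{s}}
\newcommand{\mbu}{\boldsymbol{u}}
\newcommand{\mbx}{\boldsymbol{x}}
\newcommand{\mby}{\boldsymbol{y}}
\newcommand{\mbo}{\boldsymbol{0}}
\newcommand{\limfdd}{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\eqfdd}{\stackrel{\rm fdd}{=}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{A short proof of the scaling transition\\ for singular linear random fields on $\Z^2$}
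\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Surgailis \cite{sur2023} identified the limits of partial sums, over rectangles with sides of order $\lambda$ and $\lambda^\gamma$, for linear random fields on $\Z^2$ under long-range, negative, long-range negative and hyperbolic dependence. We give one short and self-contained proof of his four theorems. Each of the spectral densities involved is a sum of at most two terms, each term being $|u_1|^{-\beta}|u_2|^{\mu}$ times a bounded factor. The contribution of such a term is found by a change of variable and dominated convergence, also at the boundary values $\beta=\pm1$. Along the way we correct a constant and some normalizations in \cite{sur2023}. We also show that under long-range negative dependence large values of $\gamma$ require a condition away from the origin, without which a second scaling transition can occur.

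\medskip
\noi{\it Keywords:} linear random field, spectral density, long-range dependence, negative dependence, anisotropic scaling, scaling transition, fractional Brownian sheet.
\end{abstract}

\section{Introduction}

The dependence in a stationary random field (RF) $X$ on $\Z^2$ can be classified by the behavior of its spectral density $f(\mbu)$, $\mbu\in\Pi^2:=[-\pi,\pi]^2$, as $\mbu\to\mbo$. In the terminology of \cite{sur2023}, $X$ is long-range dependent (LRD) if $f\to\infty$, negatively dependent (ND) if $f\to0$, and long-range negatively dependent (LRND) if both $0$ and $\infty$ are limit points of $f$. The dependence is called hyperbolic if $f$ is comparable to a product of powers of $|u_1|$ and $|u_2|$. We consider linear RFs
\begin{equation}\label{X}
X(\mbt)=\sum_{\mbs\in\Z^2}a(\mbt-\mbs)\xi(\mbs),\qquad \mbt\in\Z^2,
\end{equation}
with real square-summable $a$ and i.i.d.\ $\xi(\mbs)$ of mean $0$ and variance $1$. The problem is to find, for each $\gamma>0$, a normalization $d_{\lambda,\gamma}\to\infty$ and a RF $V_\gamma$ on $\R^2_+$ such that, as $\lambda\to\infty$,
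\begin{equation}\label{lim}
d_{\lambda,\gamma}^{-1}S_{\lambda,\gamma}(\mbx)\ \limfdd\ V_\gamma(\mbx),\qquad\text{where}\quad
S_{\lambda,\gamma}(\mbx):=\sum_{1\le t_1\le\lambda x_1}\ \sum_{1\le t_2\le\lambda^\gamma x_2}X(\mbt).
\end{equation}

Puplinskait\.e and Surgailis \cite{ps2015,ps2016} discovered that $V_\gamma$ may switch from one RF to another at a critical value $\gamma_0$, and named this a scaling transition. For linear RFs it was established under conditions on the coefficients $a(\mbt)$ in \cite{pils2017,sur2020}; see \cite{bier2017,dam2019} for other models. The main results of \cite{sur2023}, Theorems 1--4 there, solve the problem for the four classes of spectral densities above, and we know of no later proof of them. In that paper the classes are handled separately. The LRD theorem rests on \cite{ps2015} and on an additional argument for the boundary exponents. The ND theorem is proved in six parameter regions, which are further divided according to $\gamma$. The LRND theorem is obtained by adapting the LRD argument, and the proof of the hyperbolic theorem is omitted.

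The present proof starts from the observation that all four classes are hyperbolic, provided one exponent may be any real number. Let $\rho(\mbu)=|u_1|^{\upsilon_1}+|u_2|^{\upsilon_2}$. An LRD density is of order $1/\rho$ and an ND density is of order $\rho$. We write them, respectively, as
\begin{equation}\label{idea}
f=|u_1|^{-\upsilon_1}\cdot\big(|u_1|^{\upsilon_1}f\big)\qquad\text{and}\qquad
f=|u_1|^{\upsilon_1}\cdot(f/\rho)+|u_2|^{\upsilon_2}\cdot(f/\rho),
\end{equation}
where the factors in parentheses are bounded. Thus it is enough to study $|u_1|^{-\beta}|u_2|^\mu$ times a bounded factor, which is done once, in Proposition \ref{main}. Each theorem follows by reading off $\beta$ and $\mu$. In particular, the six ND regions reduce to deciding which of two normalizations is larger. Asymptotic normality is also proved once, with no condition on $f$ (Proposition \ref{clt}).

The individual tools are not new. Proposition \ref{clt} is essentially the theorem of Mallik and Woodroofe \cite{mal2011}, which extends that of Ibragimov \cite{ibr1962}; we include a short Fourier proof. In Proposition \ref{main}, the linear changes of variable come from \cite{ps2015}, and the treatment of the oscillating terms for $\beta\le-1$ comes from \cite{sur2023}. The latter paper also separates the two summands of $\rho$, in error terms and in two boundary cases. Damarackas and Paulauskas \cite{dam2019} use an exponential change of variable and a comparison of two normalizations in the spatial domain, for filters supported on the axes. What we add is the reduction \eqref{idea} of all cases to one statement, and the short proof of that statement.

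Some assertions of \cite{sur2023} do not hold as printed, and we prove them in corrected form. The corrections concern a constant in the LRD theorem (Remark \ref{r1}), the logarithmic factors and a boundary case of the ND theorem (Remark \ref{r2}), and the hypotheses of the last two theorems (Remark \ref{r3}). No values of $\upsilon_1,\upsilon_2$ are excluded.

Sec.~2 contains the assumptions and the two propositions. The theorems are stated and deduced in Secs.~3--5, with the same numbers as in \cite{sur2023}.

\smallskip
{\it Notation.} We write $\limfdd$ and $\eqfdd$ for convergence and equality of finite-dimensional distributions, $\I$ for an indicator, $\R_+:=(0,\infty)$ and $\R^2_0:=\R^2\setminus\{\mbo\}$. Constants $C$ depend neither on $\lambda$ nor on the integration variables. DCT stands for the dominated convergence theorem.

\section{Preliminaries and assumptions}

\begin{definition}[\cite{ps2015,ps2016}]
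Suppose that \eqref{lim} holds for every $\gamma>0$ with a nonzero limit. The RF $X$ has a {\it scaling transition} at $\gamma_0$ if $V_\gamma\eqfdd V_+$ for all $\gamma>\gamma_0$ and $V_\gamma\eqfdd V_-$ for all $\gamma<\gamma_0$, where $V_+$ is not distributed as a positive multiple of $V_-$. One calls $V_\pm$ the {\it unbalanced} limits and $V_0:=V_{\gamma_0}$ the {\it well-balanced} limit.
\end{definition}

Throughout, $n:=\lambda$, $m:=\lambda^\gamma$, and $\mbx,\mby\in\R^2_+$ are fixed. The sum $D_N(u):=\sum_{t=1}^N\e^{\ii tu}$ satisfies $|D_N(u)|\le N\wedge(\pi/|u|)$ on $\Pi$. Put $K_1:=D_{\lfloor nx_1\rfloor}\overline{D_{\lfloor ny_1\rfloor}}$ and $K_2:=D_{\lfloor mx_2\rfloor}\overline{D_{\lfloor my_2\rfloor}}$. Then
\begin{equation}\label{R}
\E S_{\lambda,\gamma}(\mbx)S_{\lambda,\gamma}(\mby)=R[f],\qquad\text{where}\quad
R[g]:=\int_{\Pi^2}K_1(u_1)K_2(u_2)g(\mbu)\dd\mbu .
\end{equation}

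\begin{proposition}\label{clt}
Let $X$ be any RF of the form \eqref{X}. If $d_{\lambda,\gamma}\to\infty$ and $d_{\lambda,\gamma}^{-2}R[f]$ has a finite limit for all $\mbx,\mby$, then \eqref{lim} holds, and $V_\gamma$ is the centered Gaussian RF with this limit as its covariance.
\end{proposition}

\noi{\bf Proof.} Write $S_{\lambda,\gamma}(\mbx)=\sum_{\mbs}h(\mbs)\xi(\mbs)$. Since $f(\mbu)=(2\pi)^{-2}|\sum_{\mbt}a(\mbt)\e^{\ii\mbt\cdot\mbu}|^2$, Fourier inversion gives, for any $\delta>0$,
\[
\sup_{\mbs}|h(\mbs)|\le\int_{\Pi^2}\big|D_{\lfloor nx_1\rfloor}(u_1)D_{\lfloor mx_2\rfloor}(u_2)\big|\sqrt{f(\mbu)}\dd\mbu
\le\big(8\pi\delta\,\E S_{\lambda,\gamma}(\mbx)^2\big)^{1/2}+\frac{\pi^2}{\delta^{2}}\int_{\Pi^2}\sqrt{f(\mbu)}\dd\mbu .
\]
Here we used the Cauchy--Schwarz inequality on the set $\{|u_1|\wedge|u_2|<\delta\}$, whose area is at most $8\pi\delta$, and the bound $|D_N|\le\pi/\delta$ off this set. As $\delta$ is arbitrary, $\sup|h|=o(d_{\lambda,\gamma})$.

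Hence any fixed linear combination of the variables $d_{\lambda,\gamma}^{-1}S_{\lambda,\gamma}(\mbx)$ has the form $\sum_{\mbs}c_\lambda(\mbs)\xi(\mbs)$, where $\sup|c_\lambda|\to0$ and $\sum c_\lambda^2$ has a limit $\tau^2$. Since $\log\E\e^{\ii z\xi(\mbo)}=-z^2/2+o(z^2)$ as $z\to0$, its characteristic function tends to that of $N(0,\tau^2)$. \hfill$\Box$

\medskip
For $q>0$, we call $M:\R^2_0\to[0,\infty)$ {\it $q$-angular} if it is continuous and
\[
M(-\mbu)=M(\mbu)=M(tu_1,t^qu_2)\qquad(t>0).
\]
Such a function is bounded. Let $\upsilon_1,\upsilon_2>0$ and $\rho(\mbu):=|u_1|^{\upsilon_1}+|u_2|^{\upsilon_2}$, and let $L$ be $(\upsilon_1/\upsilon_2)$-angular. The following assumptions are those of \cite{sur2023}. Each of them includes the relation
\begin{equation}\label{ff0}
f(\mbu)=f_0(\mbu)(1+o(1)),\qquad\mbu\to\mbo .
\end{equation}

\noi{\bf Assumption (F)$_{\rm LRD}$.} Here $f_0=L/\rho$ with $L>0$ and $1/\upsilon_1+1/\upsilon_2>1$, and $f$ is bounded outside every neighborhood of $\mbo$.

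\smallskip
\noi{\bf Assumption (F)$_{\rm LRND}$.} The same, but instead of $L>0$ we require, for some $\ell>0$ and $0<\mu<1$, that $L(\mbu)\sim\ell|u_2|^\mu$ as $u_2\to0$ along the curve $\rho(\mbu)=1$.

\smallskip
\noi{\bf Assumption (F)$_{\rm ND}$.} Here $f_0=L\rho$ with $L>0$, and $f$ is continuous on $\Pi^2$.

\begin{definition}[see \cite{sur2020}]
For $x,y>0$ let $r_H(x,y):=\frac12(x^{2H}+y^{2H}-|x-y|^{2H})$ if $0<H\le1$, and $r_0(x,y):=\frac12(1+\I(x=y))$. The {\it fractional Brownian sheet} $B_{H_1,H_2}$, $(H_1,H_2)\in[0,1]^2$, is the centered Gaussian RF with covariance
$r_{H_1,H_2}:=r_{H_1}(x_1,y_1)\,r_{H_2}(x_2,y_2)$.
\end{definition}

Its variance is $x_1^{2H_1}x_2^{2H_2}$, so sheets with different indices are not multiples of each other.

We need three elementary facts about the kernels. First, put $k_{1,\lambda}(s):=n^{-2}K_1(s/n)\I(|s|\le\pi n)$ and $k_{2,\lambda}(s):=m^{-2}K_2(s/m)\I(|s|\le\pi m)$. The bound on $D_N$ and the convergence of Riemann sums give
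\begin{equation}\label{k1}
|k_{j,\lambda}(s)|\le Cw(s),\quad w(s):=1\wedge s^{-2},\qquad
k_{j,\lambda}(s)\to k_j(s):=\int_0^{x_j}\!\e^{\ii ts}\dd t\int_0^{y_j}\!\e^{-\ii ts}\dd t,
\end{equation}
the convergence being locally uniform. Second,
\begin{equation}\label{k2}
k_j(0)=r_1(x_j,y_j),\qquad \int_\R k_j(s)|s|^{1-2H}\dd s=c_H\,r_H(x_j,y_j)\quad(0<H<1),
\end{equation}
where $c_H:=\int_\R|1-\e^{\ii s}|^2|s|^{-1-2H}\dd s$; in particular $c_{1/2}=2\pi$. This follows by scaling, because ${\rm Im}\,k_j$ is odd and $2s^2\,{\rm Re}\,k_j(s)=|1-\e^{\ii x_js}|^2+|1-\e^{\ii y_js}|^2-|1-\e^{\ii(x_j-y_j)s}|^2$. Third,
\begin{equation}\label{k3}
|1-\e^{\ii u}|^2K_1(u)=(1-\e^{\ii\lfloor nx_1\rfloor u})(1-\e^{-\ii\lfloor ny_1\rfloor u})=2r_0(x_1,y_1)+P(u),
\end{equation}
where, for large $\lambda$, $P(u)$ is a sum of at most three terms $\pm\e^{\ii Nu}$ with $|N|\ge n/C$.

For an even function $g_0\ge0$ with $\int_{\R^2}w(u_1)w(u_2)g_0(\mbu)\dd\mbu<\infty$, let
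\[
W[g_0](\mbx):=\int_{\R^2}\prod_{j=1}^2\frac{1-\e^{\ii x_ju_j}}{\ii u_j}\,\sqrt{g_0(\mbu)}\,Z(\mathrm d\mbu),
\]
where $Z$ is a Hermitian complex Gaussian white noise. This is the centered Gaussian RF with covariance $\int_{\R^2}k_1(u_1)k_2(u_2)g_0(\mbu)\dd\mbu$.

\begin{proposition}\label{main}
Let $M$ be $q$-angular, $\beta\in\R$, $|\mu|<1$ and $\nu:=\mu+(1-\beta)/q$. Let $g$ be measurable, with
\[
0\le g\le Cg_0\ \text{ on }\Pi^2,\qquad g=g_0(1+o(1))\ \text{ at }\mbo,\qquad\text{where}\quad g_0(\mbu):=M(\mbu)|u_1|^{-\beta}|u_2|^\mu
\]
(these relations are needed off the axes only). If $\beta\ge1$, assume that $g_0(\cdot,1)$ is bounded and $\nu>-1$. If $\beta<-1$, assume that $\mu=0$ and $g$ is continuous. Put $H_2:=\frac12(1-\mu\wedge\nu)\in(0,1)$ and $A:=n^{2H_1}m^{2H_2}\Lambda$, with $H_1,\Lambda,\sigma$ given by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
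 & H_1&\Lambda&\sigma&\text{range of }\gamma\\ \hline
\beta>1&1&1&\int_\R g_0(z,1)\dd z&\gamma>q\\
\beta=1&1&\log(m^{1/q}/n)&2M(1,0)&\gamma>q\\
|\beta|<1&(1+\beta)/2&1&c_{H_1}M(1,0)&\gamma>q\\
\beta=-1&0&\log n&4M(1,0)&\gamma\ge q\\
\beta<-1&0&1&2\int_\Pi g(u,0)|1-\e^{\ii u}|^{-2}\dd u&\gamma>0
\end{array}
\]
\begin{itemize}
\item[\rm(i)] For $\gamma$ in the indicated range, $R[g]/A\to\sigma c_{H_2}\,r_{H_1,H_2}$.
\item[\rm(ii)] If $\beta>-1$ and $\gamma=q$, then $W[g_0]$ is well defined and $R[g]/(n^{2H_1}m^{2H_2})$ tends to its covariance.
\item[\rm(iii)] If $\beta<1$, then $R[g]=O(A)$ for every $\gamma>0$.
\end{itemize}
\end{proposition}

\noi{\bf Proof.} Put $\ell:=M(1,0)$ and $\epsilon:=n/m^{1/q}=\lambda^{1-\gamma/q}$. Extend $g$ by zero outside $\Pi^2$, and let $T_\lambda(s,v)$ be the value of $|u_1|^\beta|u_2|^{-\mu}g(\mbu)$ at $\mbu=(s/n,v/m)$. Then
\begin{equation}\label{J}
R[g]=n^{1+\beta}m^{1-\mu}\int_{\R^2}k_{1,\lambda}(s)\,k_{2,\lambda}(v)\,|s|^{-\beta}|v|^\mu\,T_\lambda(s,v)\dd s\dd v .
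\end{equation}
Since $M(s/n,v/m)=M(s/\epsilon,v)$, we have $T_\lambda(s,v)\le CM(s/\epsilon,v)\le C$. Moreover, $T_\lambda(s,v)=M(s/\epsilon,v)+o(1)$ if $v\ne0$ is fixed and $0\ne s=o(n)$. As $M(z,v)=M(\pm1,v/|z|^q)\to\ell$ for $z\to\pm\infty$, it follows that
\begin{equation}\label{T}
T_\lambda(s,v)\to\ell\qquad\text{if $v\ne0$ is fixed, }\ |s|/\epsilon\to\infty\ \text{ and }\ s/n\to0 .
\end{equation}
For $\beta\ge1$, the boundedness of $g_0(\cdot,1)$ and the invariance of $M$ also give
\begin{equation}\label{M}
M(z,v)\le C\big(1\wedge(|z|\,|v|^{-1/q})\big)^b,\qquad 0\le b\le\beta .
\end{equation}

(i) In each case we pass to the scale of $s$ that carries the integral \eqref{J}.

\smallskip
\noi{\it Case $|\beta|<1$.} The integrand in \eqref{J} is dominated by the integrable function $Cw(s)w(v)|s|^{-\beta}|v|^\mu$. By \eqref{T} it tends to $\ell k_1(s)k_2(v)|s|^{-\beta}|v|^\mu$. Apply the DCT and \eqref{k2}.

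\smallskip
\noi{\it Case $\beta>1$.} The substitution $s=\epsilon z$ gives
\[
R[g]/A=\int_{\R^2}k_{1,\lambda}(\epsilon z)\,k_{2,\lambda}(v)\,|z|^{-\beta}|v|^\mu\,T_\lambda(\epsilon z,v)\dd z\dd v .
\]
The integrand tends to $k_1(0)k_2(v)g_0(z,v)$ and is dominated by $Cw(v)g_0(z,v)$. By scaling, $\int_\R g_0(z,v)\dd z=\sigma|v|^\nu$. Here $|\nu|<1$, and $\sigma<\infty$ because $g_0(z,1)\le C(1\wedge|z|^{-\beta})$. Apply the DCT and \eqref{k2}.

\smallskip
\noi{\it Case $\beta=1$.} The substitution $s=\pm\epsilon^z$ turns $\mathrm ds/|s|$ into $\Lambda\dd z$, so that
\[
R[g]/A=\sum_\pm\int_{\R^2}\big[k_{1,\lambda}(\pm\epsilon^z)\,T_\lambda(\pm\epsilon^z,v)\big]\,k_{2,\lambda}(v)|v|^\mu\dd z\dd v .
\]
For $0<z<1$ the bracket tends to $k_1(0)\ell$, by \eqref{T}. Fix $b\in(0,1]$ with $\mu-b/q>-1$. By \eqref{k1} and \eqref{M}, the modulus of the bracket is at most
\[
C(1\wedge\epsilon^{-2z})(1\wedge\epsilon^{b(z-1)})(1+|v|^{-b/q}).
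\]
This tends to $0$ for $z\notin[0,1]$, and is at most $C2^{-b|z|}(1+|v|^{-b/q})$ once $\epsilon\le1/2$. Apply the DCT and \eqref{k2}.

\smallskip
\noi{\it Case $\beta=-1$.} Replace $T_\lambda$ by $\ell$ in \eqref{J}. The substitution $s=\pm\pi n^z$ shows that $R[g]/A$ changes by at most
\[
C\sum_\pm\int_\R\int_{-\infty}^1(1\wedge n^{2z})\,\big|T_\lambda(\pm\pi n^z,v)-\ell\big|\,w(v)|v|^\mu\dd z\dd v .
\]
This tends to $0$ by the DCT, since $\epsilon\le1$ and hence \eqref{T} applies for $0<z<1$. After the replacement the integral factorizes. The $v$-factor tends to $c_{H_2}r_{H_2}(x_2,y_2)$. By \eqref{k3}, the $s$-factor is $\ell$ times
\[
\int_\Pi K_1(u)|u|\dd u=\int_{1/n<|u|<\pi}\frac{2r_0(x_1,y_1)+P(u)}{|u|}\dd u+O(1)=4r_0(x_1,y_1)\log n+O(1).
\]
Here we used $|K_1|\le Cn^2$, the boundedness of $|u|\,|1-\e^{\ii u}|^{-2}-|u|^{-1}$ on $\Pi$, and the estimate $|\int_{1/n}^\pi\e^{\ii Nu}u^{-1}\dd u|\le2n/|N|$, which follows by integrating by parts.

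\smallskip
\noi{\it Case $\beta<-1$.} In the original variable $u=s/n$,
\[
R[g]/A=\int_\R k_{2,\lambda}(v)\int_\Pi K_1(u)\,g(u,v/m)\dd u\dd v .
\]
We have $|K_1(u)|\le Cu^{-2}$ and $g(u,\cdot)\le C|u|^{-\beta}$, and $|u|^{-\beta-2}$ is integrable on $\Pi$. By continuity and the DCT, replacing $g(u,v/m)$ by $g(u,0)$ costs $o(1)$. Then the $v$-factor tends to $c_{1/2}r_{1/2}(x_2,y_2)$. The $u$-factor tends to $\sigma r_0(x_1,y_1)$, by \eqref{k3} and the Riemann--Lebesgue lemma.

\smallskip
(ii) Now $\epsilon=1$ and $n^{1+\beta}m^{1-\mu}=n^{2H_1}m^{2H_2}$. The integrand in \eqref{J} tends to $k_1(s)k_2(v)g_0(s,v)$ and is dominated by $Cw(s)w(v)g_0(s,v)$, so we only need this function to be integrable. That is clear for $|\beta|<1$. For $\beta\ge1$, \eqref{M} gives $g_0(s,v)\le C|s|^{b-\beta}|v|^{\mu-b/q}$. Since $\nu>-1$, both exponents lie in $(-1,1)$ when $b$ is slightly larger than $\beta-1$.

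\smallskip
(iii) The integral in \eqref{J} has modulus at most $C\int_0^{\pi n}w(s)s^{-\beta}\dd s$. This is $O(1)$, $O(\log n)$ or $O(n^{-1-\beta})$ for $|\beta|<1$, $\beta=-1$ or $\beta<-1$, respectively. \hfill$\Box$

\medskip
We shall also use Proposition \ref{main} with the coordinate axes exchanged. This replaces $(n,m,\gamma,q)$ by $(m,n,1/\gamma,1/q)$.

\section{Long-range dependence}

Let $\gamma_0:=\upsilon_1/\upsilon_2$ and
\begin{equation}\label{HLRD}
\begin{aligned}
H_1^+&:=\tfrac12(1+\upsilon_1\wedge1),&H_2^+&:=\tfrac12\big(1+\upsilon_2-\tfrac{\upsilon_2}{\upsilon_1\vee1}\big),\\
H_1^-&:=\tfrac12\big(1+\upsilon_1-\tfrac{\upsilon_1}{\upsilon_2\vee1}\big),\qquad&H_2^-&:=\tfrac12(1+\upsilon_2\wedge1).
\end{aligned}
\end{equation}
Put $H(\gamma):=H_1^++\gamma H_2^+$ for $\gamma\ge\gamma_0$ and $H(\gamma):=H_1^-+\gamma H_2^-$ for $\gamma\le\gamma_0$. Both formulas give $2H(\gamma_0)=1+\upsilon_1+\gamma_0$. Define $\kappa_+>0$ by
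\[
\kappa_+^2:=\begin{cases}2\pi c_{H_1^+}L(1,0),&\upsilon_1<1,\\ 4\pi L(1,0),&\upsilon_1=1,\\ c_{H_2^+}\int_\R f_0(z,1)\dd z,&\upsilon_1>1,\end{cases}
\]
and $\kappa_-$ by the same formula with the axes exchanged.

\begin{theorem}\label{LRD}
Under Assumption {\rm(F)$_{\rm LRD}$}, the linear RF \eqref{X} satisfies \eqref{lim} for every $\gamma>0$. Moreover:
\begin{itemize}
\item The unbalanced limits are $V_\pm=\kappa_\pm B_{H_1^\pm,H_2^\pm}$.
\item The well-balanced limit is $V_0=W[L/\rho]$.
\item The normalization is
\begin{equation}\label{dLRD}
d_{\lambda,\gamma}^2=\lambda^{2H(\gamma)}\times\begin{cases}(\gamma/\gamma_0-1)\log\lambda,&\gamma>\gamma_0,\ \upsilon_1=1,\\ (\gamma_0-\gamma)\log\lambda,&\gamma<\gamma_0,\ \upsilon_2=1,\\ 1,&\text{otherwise.}\end{cases}
\end{equation}
\item There is a scaling transition at $\gamma_0$.
\end{itemize}
\end{theorem}

\noi{\bf Proof.} Apply Proposition \ref{main}(i),(ii) with
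\[
g=f,\qquad q=\gamma_0,\qquad\beta=\upsilon_1,\qquad\mu=0,\qquad M=|u_1|^{\upsilon_1}L/\rho,
\]
so that $g_0=f_0$ and $M(1,0)=L(1,0)$. The hypotheses hold: $f\le Cf_0$ because $f_0$ is bounded away from zero on $\Pi^2$, the function $f_0(\cdot,1)$ is bounded, and $\nu=\upsilon_2/\upsilon_1-\upsilon_2>-1$ because $1/\upsilon_1+1/\upsilon_2>1$. This gives the limit covariances for $\gamma\ge\gamma_0$, and exchanging the axes gives them for $\gamma<\gamma_0$. Proposition \ref{clt} yields \eqref{lim}. Finally, $H_1^-<1$ and $H_1^-<(1+\upsilon_1)/2$. Thus $H_1^-<H_1^+$, which proves the transition. \hfill$\Box$

\begin{remark}\label{r1}
For $\upsilon_1=1$ and $\gamma>\gamma_0$, \cite{sur2023} takes $d^2_{\lambda,\gamma}=\lambda^{2H(\gamma)}\log\lambda$ and states that $\kappa_+^2=4\pi L(1,0)\gamma\upsilon_2$. By Theorem \ref{LRD}, the value for that normalization is $4\pi L(1,0)(\gamma\upsilon_2-1)$. The excess comes from replacing $n^{-2}K_1(u_1)$ by $x_1y_1$ also for $|u_1|>1/n$. This is the range $z<0$ in the case $\beta=1$ above, which contributes nothing in the limit. We have placed the factor depending on $\gamma$ in \eqref{dLRD}, so that $V_\pm$ do not depend on $\gamma$.
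\end{remark}

\section{Negative dependence}

In this section
\[
H_1^+:=\tfrac12(1-\upsilon_1\wedge1),\qquad H_2^-:=\tfrac12(1-\upsilon_2\wedge1),\qquad\gamma_0:=\frac{\upsilon_1\wedge1}{\upsilon_2\wedge1}.
\]
The two competing normalizations are
\[
A_+:=n^{2H_1^+}m\,(\log n)^{\I(\upsilon_1=1)},\qquad A_-:=n\,m^{2H_2^-}(\log m)^{\I(\upsilon_2=1)}.
\]
Define $\kappa_+>0$ by
\[
\kappa_+^2:=\begin{cases}2\pi c_{H_1^+}L(1,0),&\upsilon_1<1,\\ 8\pi L(1,0),&\upsilon_1=1,\\ 4\pi\int_\Pi f(u,0)|1-\e^{\ii u}|^{-2}\dd u,&\upsilon_1>1,\end{cases}
\]
and $\kappa_-$ by the same formula with the axes exchanged.

\begin{theorem}\label{ND}
Under Assumption {\rm(F)$_{\rm ND}$}, the linear RF \eqref{X} satisfies \eqref{lim} for every $\gamma>0$. Moreover:
\begin{itemize}
\item The unbalanced limits are $V_+=\kappa_+B_{H_1^+,1/2}$ and $V_-=\kappa_-B_{1/2,H_2^-}$.
\item The well-balanced limit is
\[
V_0=\begin{cases}W[L\rho],&\upsilon_1<1,\ \upsilon_2<1,\\ V_+,&\upsilon_1=1,\ \upsilon_2\ne1,\\ V_-,&\upsilon_1\ne1,\ \upsilon_2=1,\\ V_++V_-\ \text{ (independent summands)},&\text{otherwise.}\end{cases}
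\]
\item The normalization is $d_{\lambda,\gamma}^2=A_+\vee A_-$.
\item There is a scaling transition at $\gamma_0$.
\end{itemize}
\end{theorem}

\noi{\bf Proof.} Write $f=g_1+g_2$, where $g_j:=|u_j|^{\upsilon_j}f/\rho$ and $g_j(\mbo):=0$. The function $g_1$ is continuous, $g_1(u,0)=f(u,0)$, and $g_1$ satisfies the hypotheses of Proposition \ref{main} with
\[
q=\upsilon_1/\upsilon_2,\qquad\beta=-\upsilon_1,\qquad\mu=0,\qquad M=L,\qquad A=A_+ .
\]
The same holds for $g_2$ with the axes exchanged and $A=A_-$. Note that
\begin{equation}\label{ratio}
A_+/A_-=\lambda^{(\upsilon_2\wedge1)(\gamma-\gamma_0)}\,(\log n)^{\I(\upsilon_1=1)}(\log m)^{-\I(\upsilon_2=1)} .
\end{equation}
If $\upsilon_1,\upsilon_2<1$ and $\gamma=\gamma_0$, then $\gamma=q$ and $A_+=A_-$. Adding the two limits from part (ii) gives the covariance of $W[L\rho]$. In all other cases we claim that
\begin{equation}\label{two}
R[g_1]=A_+\kappa_+^2\,r_{H_1^+,1/2}+o(d_{\lambda,\gamma}^2),\qquad
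R[g_2]=A_-\kappa_-^2\,r_{1/2,H_2^-}+o(d_{\lambda,\gamma}^2).
\end{equation}
By symmetry it suffices to treat $g_1$. If $A_+=o(A_-)$, use part (iii). Otherwise $\gamma\ge\gamma_0$, and we check that $\gamma$ is in the range of part (i). For $\upsilon_1>1$ there is no restriction. For $\upsilon_1\le1$ we have $\gamma\ge\gamma_0\ge q$, so only $\upsilon_1<1$, $\gamma=\gamma_0=q$ has to be ruled out. These relations force $\upsilon_2\le1$. But $\upsilon_2<1$ is the case already settled, and $\upsilon_2=1$ gives $A_+=o(A_-)$. This proves \eqref{two}.

Add the two relations in \eqref{two}. The ratio \eqref{ratio} tends to $\infty$, tends to $0$, or equals $1$. Accordingly, $d^{-2}_{\lambda,\gamma}R[f]$ tends to the covariance of $V_+$, of $V_-$, or of their independent sum, as stated. Proposition \ref{clt} yields \eqref{lim}, and $H_1^+<1/2$ proves the transition. \hfill$\Box$

\begin{remark}\label{r2}
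The statement of \cite[Theorem 2]{sur2023} has a logarithmic factor also for $\upsilon_j>1$, and has $V_0=V_++V_-$ also when exactly one $\upsilon_j$ equals $1$. On both points the proof given there leads to the version above. Note also that the logarithm in $A_-$ is $\log m=\gamma\log\lambda$.
\end{remark}

\section{Long-range negative and hyperbolic dependence}

Under Assumption (F)$_{\rm LRND}$, let $\gamma_0:=\upsilon_1/\upsilon_2$, $\beta:=\upsilon_1+\mu\gamma_0$ and
\[
H_1^+:=\tfrac12(1+\beta\wedge1),\qquad H_2^+:=\tfrac12\Big(1-\mu\wedge\big(\tfrac{\upsilon_2}{\upsilon_1}-\upsilon_2\big)\Big),\qquad
\kappa_+^2:=c_{H_2^+}\times\begin{cases}c_{H_1^+}\ell,&\beta<1,\\ 2\ell,&\beta=1,\\ \int_\R f_0(z,1)\dd z,&\beta>1.\end{cases}
\]
Keep $H_1^-,H_2^-,\kappa_-$ from Sec.~3, and form $H(\gamma)$ from the four indices as there. We have $\kappa_+>0$, and $\kappa_->0$ unless $\upsilon_2\le1$ and $L(0,1)=0$. Define $d_{\lambda,\gamma}$ by \eqref{dLRD}, with the condition $\upsilon_1=1$ replaced by $\beta=1$.

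Since $f_0$ now vanishes on the horizontal axis, the values of $f$ far from the origin can matter. We therefore consider the condition
\begin{equation}\label{far}
\lambda^\gamma=o(d_{\lambda,\gamma}^2)\qquad\text{or}\qquad f\le Cf_0\ \text{ on }\Pi^2 .
\end{equation}
The first alternative is automatic for all $\gamma$ if $\upsilon_1\ge1$. If $\upsilon_1<1$, it is automatic for all $\gamma<\gamma_1$, where $\gamma_1:=2H_1^+/(1-2H_2^+)>\gamma_0$. Remark \ref{r3} shows that \eqref{far} cannot be dropped.

\begin{theorem}\label{LRND}
Under Assumption {\rm(F)$_{\rm LRND}$}, the linear RF \eqref{X} satisfies \eqref{lim}, with the above normalization, for every $\gamma>0$ for which \eqref{far} holds. Moreover:
\begin{itemize}
\item The limit is $\kappa_+B_{H_1^+,H_2^+}$ for $\gamma>\gamma_0$ and $\kappa_-B_{H_1^-,H_2^-}$ for $\gamma<\gamma_0$.
\item The limit for $\gamma=\gamma_0$ is $W[L/\rho]$.
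\item If \eqref{far} holds for all $\gamma$ and $\kappa_->0$, there is a scaling transition at $\gamma_0$.
\end{itemize}
\end{theorem}

\noi{\bf Proof.} Choose $\delta>0$ so that $f\le2f_0$ on $U:=[-\delta,\delta]^2$. Off $U$, both $f$ and one of $K_1(u_1),K_2(u_2)$ are bounded by a constant. Since $\int_\Pi|K_1|\le Cn$ and $\int_\Pi|K_2|\le Cm$, we get $R[f]=R[f\I_U]+O(n+m)$. Also $n=o(d^2_{\lambda,\gamma})$, because $H_1^\pm\ge1/2$ and $H_2^\pm>0$. Take $g=f\I_U$ under the first alternative in \eqref{far}, and $g=f$ under the second. In both cases $g\le Cf_0$ and $R[f]=R[g]+o(d^2_{\lambda,\gamma})$.

For $\gamma\le\gamma_0$, apply Proposition \ref{main} to $g$ with the same parameters as in Theorem \ref{LRD}; it does not require $M>0$. For $\gamma>\gamma_0$, apply it with $q=\gamma_0$, the present $\beta$ and $\mu$, and $M:=|u_1|^\beta|u_2|^{-\mu}f_0$. This function is invariant under $\mbu\mapsto(tu_1,t^qu_2)$ by the choice of $\beta$. On the curve $\rho=1$ it equals $|u_1|^\beta|u_2|^{-\mu}L$, so it extends to a $q$-angular function with $M(1,0)=\ell$. Again $g_0=f_0$ and $\nu=\upsilon_2/\upsilon_1-\upsilon_2>-1$. Proposition \ref{clt} yields \eqref{lim}. Finally, $H_1^+$ is at least as large as in \eqref{HLRD}, so $H_1^+>H_1^-$. \hfill$\Box$

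\medskip
We turn to hyperbolic dependence. Now let $\upsilon_1,\upsilon_2\in(-1,1)$ and $H_j:=(1+\upsilon_j)/2$, and let $L>0$ be $q$-angular for some $q>0$ (in \cite{sur2023}, $q=|\upsilon_1/\upsilon_2|$). Assume \eqref{ff0} with
\begin{equation}\label{hyp}
f_0(\mbu):=L(\mbu)|u_1|^{-\upsilon_1}|u_2|^{-\upsilon_2},\qquad f\le Cf_0\ \text{ on }\Pi^2 .
\end{equation}

\begin{theorem}\label{HYP}
Under \eqref{ff0} and \eqref{hyp}, the linear RF \eqref{X} satisfies \eqref{lim} for every $\gamma>0$. Moreover:
\begin{itemize}
\item $V_q=W[f_0]$, and $V_\gamma=\kappa_\gamma B_{H_1,H_2}$ for $\gamma\ne q$. Here $\kappa_\gamma^2=c_{H_1}c_{H_2}L(1,0)$ for $\gamma>q$ and $\kappa_\gamma^2=c_{H_1}c_{H_2}L(0,1)$ for $\gamma<q$.
\item The normalization is $d_{\lambda,\gamma}=\lambda^{H_1+\gamma H_2}$.
\item There is no scaling transition.
\end{itemize}
\end{theorem}

\noi{\bf Proof.} Apply Proposition \ref{main} with $g=f$, $\beta=\upsilon_1$, $\mu=-\upsilon_2$ and $M=L$, exchanging the axes if $\gamma<q$. Then apply Proposition \ref{clt}. All limits with $\gamma\ne q$ are positive multiples of the same sheet, which rules out a transition. \hfill$\Box$

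\begin{remark}\label{r3}
{\it A second scaling transition.} Theorem 3 of \cite{sur2023} is stated without \eqref{far}, and in that form it fails for large $\gamma$. Take $f_0$ as in (F)$_{\rm LRND}$ with $\upsilon_1<1$, and let
\[
f(\mbu):=f_0(\mbu)+\I(|u_1|>1),\qquad\mbu\in\Pi^2 .
\]
This function is even, nonnegative and integrable, hence the spectral density of a RF \eqref{X}, and it satisfies (F)$_{\rm LRND}$. By \eqref{k3} and the Riemann--Lebesgue lemma,
\[
\lambda^{-\gamma}R\big[\I(|u_1|>1)\big]\to c\,r_{0,1/2},\qquad c:=4\pi\int_{1<|u|<\pi}|1-\e^{\ii u}|^{-2}\dd u>0,
\]
while Theorem \ref{LRND} and its proof describe $R[f_0]$ for all $\gamma$. So the conclusion of that theorem fails for $f$ whenever the first alternative in \eqref{far} does. In fact $\lambda^{-\gamma/2}S_{\lambda,\gamma}\limfdd\sqrt c\,B_{0,1/2}$ for $\gamma>\gamma_1$, and the limit changes both at $\gamma_0$ and at $\gamma_1$. For example, $\upsilon_1=\upsilon_2=1/2$ and $\mu=1/4$ give $\gamma_0=1$ and $\gamma_1=7$.

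The same perturbation with $\upsilon_2<0$ shows that the bound in \eqref{hyp} cannot be omitted. It is implicit in \cite{sur2023}, where it is used to verify asymptotic normality. Finally, the logarithmic factors for $\beta=1$ and for $\upsilon_2=1$, and the nondegeneracy condition $\kappa_->0$, do not appear in the statement of \cite[Theorem 3]{sur2023}. Theorem \ref{LRND} shows that they are needed.
\end{remark}

\end{document}
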